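\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[centering,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{span}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{The maximum size of a minimal positively $k$-spanning configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 3$ and all sufficiently large $m$, we determine the exact maximum size of a minimal positively $k$-spanning configuration in $\RR^m$. This answers a question of Marcus in that range.
\end{abstract}

\maketitle

A minimal positively spanning subset of $\RR^m$ has at most $2m$ elements~\cite{Davis}. More generally, a finite configuration of vectors, with repetitions allowed, is \emph{positively $k$-spanning} if it positively spans $\RR^m$ after the removal of any $k-1$ vectors. Let $M(k,m)$ be the maximum size of an inclusion-minimal configuration with this property. Marcus \cite{Marcus1981,Marcus1984} asked for the value of $M(k,m)$, proved that it is finite, and conjectured that it is $2km$. Finiteness also follows from Perles' Skeleton Theorem \cite{Kalai,Wotzlaw}. For $k=2$, Marcus' upper bound is quadratic in~$m$, and Wotzlaw and Ziegler \cite{WZ} noticed that Mani's illuminated polytopes \cite{Mani} give a quadratic lower bound. Wotzlaw \cite{Wotzlaw} used them to refute the conjecture for every $k\geq2$. The question itself remained open; see \cite[Question~1]{WZ}.

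Here we answer it for every $k\geq 3$, once the dimension is large.

\begin{theorem}\label{thm:main}
Let $k\geq3$, and set $q=\lceil m/k\rceil$ and $p=m-q+k-1$. There is an $m_0(k)$ such that, for all $m\geq m_0(k)$,
\[M(k,m)=F(k,m):=p+q\binom{p}{k-1}.\]
The inequality $M(k,m)\geq F(k,m)$ holds for all $m\geq k^2$.
\end{theorem}

In particular, $M(k,m)$ grows like $\frac{(k-1)^{k-1}}{k^k\,(k-1)!}\,m^k$.

By Gale duality \cite[Section~5.4]{Gruenbaum}, positively $k$-spanning configurations in $\RR^m$ correspond to $(k-1)$-neighborly $d$-polytopes with $d+1+m$ vertices, and deleting a vector corresponds to taking a vertex figure. For large $m$, the theorem thus says that such a polytope $P$ with more than $F(k,m)$ vertices has a vertex~$v$ such that $P/v$ retains all the other vertices and is again $(k-1)$-neighborly, and that this threshold is sharp.

For $k=2$, vertices of this kind drive Padrol's proof \cite{Padrol} that high-dimensional polytopes with few vertices and few facets are pyramids. Like him, we pass to vertex figures, in our case simultaneously to all the iterated vertex figures $P/T$ with $|T|=k-1$. Apart from degenerate cases, the vertices lost in $P/T$ must share a budget of~$m$ with a set that meets all the remaining missing faces. This turns the question into a problem on pairs of sets.

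From now on $k\geq3$ is fixed, $t=k-1$ and $F=F(k,m)$. Asymptotic notation refers to $m\to\infty$, with bounds that depend only on~$k$. We write $T-a+y$ for $(T\setminus\{a\})\cup\{y\}$, and $x_+$ for $\max\{x,0\}$.

A \emph{set-pair system} is a finite family $\cF$ of $t$-sets, its \emph{members}, together with a finite \emph{partner} $B_T$ for each member~$T$, such that for $T,T'\in\cF$ we have $T'\cap B_T=\emptyset$ if and only if $T'=T$. Put
\[X=\bigcup_{T\in\cF}T,\qquad b_T=|B_T|,\qquad Y_T=T\cup B_T,\qquad w_T=\binom{b_T+t}{t}^{-1}.\]
A member is \emph{regular} if $\frac m5\leq b_T\leq m-\frac{m}{6k}$. A \emph{defect} is a triple $(T,a,y)$ with $T\in\cF$, $a\in T$, $y\in B_T$ and $T-a+y\notin\cF$. The upper bound in Theorem~\ref{thm:main} rests on the following inequality and its stability.

\begin{theorem}\label{thm:pairs}
If $m$ is large enough, then every set-pair system with $b_T\leq 2m$ for all $T$ satisfies
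\[\lambda:=F-|X|-\sum_{T\in\cF}(m-b_T)_+\geq0.\]
Moreover, let $\Delta$ be the number of defects and $I$ the number of irregular members, and put
\[\omega=1-\sum_{T\text{ regular}}w_T,\qquad \nu=\sum_{T\in\cF}w_T\,|X\setminus Y_T|.\]
Then $\omega=O(\lambda/m^k)$, $\Delta=O(\lambda)$, $I=O(\lambda/m)$ and $\nu=O(\lambda/m)$.
\end{theorem}

This has a consequence of independent interest. If $b_T\leq m$ for all $T$, then applying the theorem to the partners $B_T\cap X$ gives
\[\Bigl|\bigcup_{T\in\cF}(T\cup B_T)\Bigr|\leq F.\]
Equality holds when $\cF$ consists of all $t$-subsets of a $p$-set and each $B_T$ is the complement of $T$ in that set plus $q$ private elements. This example is due to Tuza, who conjectured that it is optimal for all $m\geq t+2$ (\cite{Tuza}, see also \cite{Majumder}). So his conjecture holds for every $t\geq2$ and all large~$m$. We know of no earlier proof of this.

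The summand $q\binom pt$ of $F$ comes directly from the following classical inequality. The work lies in controlling~$|X|$.

\begin{theorem}[Bollob\'as 1965 {\cite{Bollobas}}]\label{thm:bollobas}
Every set-pair system, with members of any size $t\geq1$, satisfies $\sum_{T\in\cF}w_T\leq1$.
\end{theorem}

We will also use its well-known proof by permutations (cf.~\cite{Katona}). Order all the elements linearly, and say that $T$ \emph{wins} if all of $T$ precedes all of~$B_T$. At most one member wins, and in a uniformly random order $T$ wins with probability~$w_T$.

One more piece of notation is common to both proofs. For a $(t-1)$-set $S$, let $N(S)=\{y: S+y\in\cF\}$. If $S=T-a$ with $T\in\cF$, then $N(S)-a\subseteq B_T$, because $B_T$ meets the other members containing~$S$. The remaining $b_T+1-|N(S)|$ elements $y$ of $B_T$ give defects $(T,a,y)$, which we call the defects of $T$ \emph{at}~$S$.

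\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $g(b)=(m-b)_+\binom{b+t}{t}+b+t$. For $1\leq b\leq m$ we have
\[g(b)-g(b-1)=1+\frac{tm-kb}{t}\binom{b+t-1}{t-1},\]
and the last summand is an integer. Hence the maximum of $g$ on $\{0,\dots,m\}$ is $g(\lfloor tm/k\rfloor)=g(m-q)=F$. Since $(t/k)^t>1/e$, we have $F\geq(1+o(1))\,m^k/(ek\,t!)$. If $b<m/5$ or $m-m/(6k)<b\leq 2m$, then $g(b)\leq(1+o(1))\,m^k/(6k\,t!)$, because $5^t\geq 6k$. So for large $m$ we have $g(b_T)\leq F$ for regular members and $g(b_T)\leq F/2$ for irregular ones.

Let $\sigma=\sum_Tw_T$. By Theorem~\ref{thm:bollobas}, $0\leq 1-\sigma\leq\omega$, and the irregular members have total weight at most~$\omega$. Every weight is at least $\binom{2m+t}{t}^{-1}$, so
\begin{equation}\label{eq:I}
I=O(\omega m^t)\qquad\text{and}\qquad |X|\leq t|\cF|=O(m^t).
\end{equation}
In particular $|X|\leq F/2$. Using $|X|\leq b_T+t+|X\setminus Y_T|$, we get
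\begin{equation}\label{eq:basic}
F-\lambda\leq(1-\sigma)|X|+\sum_Tw_T\,g(b_T)+\nu\leq F-\frac{\omega F}{2}+\nu.
\end{equation}
We claim that
\begin{equation}\label{eq:claims}
\Delta=O(\omega m^k)\qquad\text{and}\qquad \nu=O(I+\Delta/m).
\end{equation}
These estimates imply the theorem. Indeed, together with \eqref{eq:I} they give $\nu=O(\omega m^t)$, which is at most $\omega F/4$ for large~$m$. Then $\lambda\geq\omega F/4$ by \eqref{eq:basic}, and all the assertions follow.

\step{The bound on $\Delta$.}
We show that every defect produces orders without a winner. Fix a defect $(T,a,y)$ and let $Z=T+y$. For each set of the form $T'\cap Z$, with $T'\in\cF$ not contained in $Z$, choose one member $T'\not\subseteq Z$ with this trace. Let $R$ be the union of $B_T-y$ and of the sets $Y_{T'}\setminus Z$ for the chosen~$T'$. Then $R\cap Z=\emptyset$ and $|R|\leq2^k(2m+t)$. Moreover, $R$ meets every member $T''\not\subseteq Z$. This is clear if $T''$ was chosen. Otherwise $T''$ meets $B_{T'}$, where $T'$ is the chosen member with the same trace, and it does so outside $Z$ because $T''\cap Z\subseteq T'$.

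Consider the event that all of $Z$ precedes all of $R$, and that $a$ is the last element of~$Z$. Its probability is $\frac1k\binom{|R|+k}{k}^{-1}=\Omega(m^{-k})$. In this event no member ends before~$a$: a member not contained in $Z$ meets $R$, and a member contained in $Z$ contains $a$ because $Z-a\notin\cF$. Every partner contains an element of $Z$, namely $y$ in the case of $B_T$ and an element of $T$ otherwise. Therefore no member wins.

An order belongs to at most $k$ of these events. Indeed, suppose that it belongs to the event of $(T,a,y)$. Then $a$ is the first element at which a member ends. The members that end there are contained in $Z$, so there are at most $k$ of them, and $T$ is one of them. Finally, $y$ is the first element of~$B_T$. Since the probability of having no winner is $1-\sigma\leq\omega$, we obtain $\Delta=O(\omega m^k)$.

\step{The bound on $\nu$.}
Write $\nu=\sum_{x\in X}\nu_x$, where $\nu_x\leq1$ is the total weight of the members $T$ with $x\notin Y_T$. The elements of irregular members contribute at most~$tI$. Let $x$ be any other element of $X$, and let $\delta=\delta_x$ count the defects $(T,a,y)$ with $x\in T$. As $\sum_x\delta_x\leq t\Delta$, it suffices to show that $\nu_x=O(\delta/m)$. Placing $x$ first and ordering the rest at random gives
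\begin{equation}\label{eq:link}
\nu_x+\sum_{T\ni x}\binom{b_T+t-1}{t-1}^{-1}\leq1.
\end{equation}
If two members $T,T'$ contain $x$ and share a $(t-1)$-set $S$, then $Y_T$ and $Y_{T'}$ both contain $S\cup N(S)$, and hence $|Y_T\setminus Y_{T'}|\leq\delta$.

Fix a member $T_0\ni x$ and put $b=b_{T_0}\geq m/5$. Each $t$-set $Z$ with $x\in Z\subseteq Y_{T_0}$ is obtained from $T_0$ by successively replacing some elements $a_1,\dots,a_j$ of $T_0-x$ by distinct elements $y_1,\dots,y_j$ of~$B_{T_0}$. Fix $a_1,\dots,a_j$. If the first $i-1$ replacements produce members, then the current member $T$ has $|Y_{T_0}\setminus Y_T|\leq(i-1)\delta$. So at most $i\delta$ of the $b-i+1$ choices for $y_i$ fail to produce a member. Consequently, a proportion at least $1-O(\delta/m)$ of the $\binom{b+t-1}{t-1}$ sets $Z$ is reached through members, and these sets are members with $b_Z\leq b+t\delta$. The sum in \eqref{eq:link} is therefore at least $1-O(\delta/m)$. This proves~\eqref{eq:claims}.
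\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a configuration $V$ in $\RR^m$ and a linear functional $z$, let $\pos(z)$ be the set of elements of $V$ on which $z$ is positive. Then $V$ is positively $k$-spanning if and only if $|\pos(z)|\geq k$ for all $z\neq0$. In that case it is minimal if and only if it is covered by the sets $\pos(z)$ of size exactly~$k$.

We start with the upper bound. Let $m$ be large, and suppose that $V$ is a minimal positively $k$-spanning configuration of size $n>F$. Choose an inclusion-minimal cover $\cH$ of $V$ by $k$-sets $A=\pos(z_A)$, which we call \emph{blocks}. Every block has an element that lies in no other block. Fix one, call it the \emph{leaf} of the block, and call the remaining $t$-set its \emph{stem}. Let $\cF$ be the family of stems, $X$ their union, and $q_T$ the number of blocks with stem~$T$. No leaf lies in a stem, so
\[n=|X|+\sum_{T\in\cF}q_T.\]

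\step{Step 1: the budget.}
Let $\Lambda$ be the lineality space of the cone generated by the functionals~$z_A$. Put $\cJ=\{A\in\cH:z_A\in\Lambda\}$ and $\cH_0=\cH\setminus\cJ$. The functionals of $\cJ$ positively span $\Lambda$. None of them is a nonnegative combination of the others, as one sees by evaluating at its leaf. Hence $|\cJ|\leq 2m$. Since $\Lambda$ is a face of the cone, there is a $\theta\in\RR^m$ with $z_A(\theta)=0$ for $A\in\cJ$ and $z_A(\theta)>0$ for $A\in\cH_0$.

For a stem $T$, let $\tau(T)$ and $\tau_0(T)$ be the smallest sizes of subsets of $V\setminus T$ that meet all the blocks of $\cH$ and of $\cH_0$, respectively. We claim that:
\begin{enumerate}
\item[(a)] $\tau_0(T)\leq m$ and $\tau_0(T)+\tau(T)\leq 2m$;
\item[(b)] for every $a\in T$, some set $G_{T,a}\subseteq V\setminus T$ of size at most $m$ meets all the blocks of $\cH_0$ and all the blocks that contain~$a$.
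\end{enumerate}
The configuration $V\setminus T$, which is the Gale diagram of the iterated vertex figure at~$T$, is positively spanning. By Carath\'eodory's theorem, $\theta$ is a combination with strictly positive coefficients of a linearly independent set $G\subseteq V\setminus T$. Let $|G|=m-s$. If $G$ misses a block $A$, then $z_A\leq0$ on $G$ while $z_A(\theta)\geq0$. So $z_A$ vanishes on $G$, and $A\in\cJ$. Thus $\tau_0(T)\leq m-s$.

The functionals of the missed blocks descend to nonzero functionals on the $s$-dimensional space $\RR^m/\lin G$. Some set of at most $2s$ elements of $V\setminus T$ positively spans this space, and it meets all the missed blocks. So $\tau(T)\leq m+s$, which proves~(a). The image of $a$ is a nonnegative combination of the images of at most $s$ elements of $V\setminus T$, and these meet every missed block that contains~$a$. This proves~(b).

In any of these sets, a leaf whose stem $T'$ is different from $T$ can be replaced by an element of $T'\setminus T$. We always assume that this has been done. The set then contains the leaves of the relevant blocks with stem $T$, and meets every other relevant block in its stem. This produces set-pair systems, in the manner of~\cite{Tuza}.

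\step{Step 2: the total excess is $O(m)$.}
Define the \emph{excess} of a stem as $\varepsilon_T=(\tau(T)-m)_+$. By (a), $\varepsilon_T\leq m-\tau_0(T)$.

Let $\cF_0$ be the family of stems of $\cH_0$, and let $q^0_T$ be the number of blocks of $\cH_0$ with stem~$T$. By the last paragraph of Step~1, $\cF_0$ is a set-pair system with partners of sizes $\tau_0(T)-q^0_T$. As $\cH_0$ covers at least $n-2km$ elements, Theorem~\ref{thm:pairs} gives
\[n-2km+\sum_{T\in\cF_0}\bigl(m-\tau_0(T)\bigr)\leq F.\]
Hence $\sum_{T\in\cF_0}\varepsilon_T\leq2km$.

In the same way, $\cF$ is a set-pair system with partners of sizes $\tau(T)-q_T$. Pad them with new elements to obtain partners $B_T$ with
\[b_T=m+\varepsilon_T-q_T\leq 2m.\]
From now on, the notation of Theorem~\ref{thm:pairs} refers to this system. We have $(m-b_T)_+=q_T-\min\{q_T,\varepsilon_T\}$. Since $n>F$, this yields
\begin{equation}\label{eq:excess}
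0\leq\lambda<\sum_{T\in\cF}\min\{q_T,\varepsilon_T\}\leq 2km+|\cJ|=O(m).
\end{equation}
Therefore $\omega=o(1)$, $\Delta=O(m)$, $I=O(1)$ and $\nu=O(1)$. We will deduce that all the excesses vanish, which contradicts~\eqref{eq:excess}.

\step{Step 3: every excess is $o(m)$.}
Averaging $|X|\leq 2m+t+|X\setminus Y_T|$ with the weights $w_T$ shows that $|X|=O(m)$. The regular stems with $|X\setminus Y_T|\leq\sqrt m$ have total weight $1-o(1)$. Each of them has $b_T+t\geq\max\{m/5,|X|-\sqrt m\}$, and hence $w_T\leq(1+o(1))\binom{|X|}{t}^{-1}$. It follows that all but $o(m^t)$ of the $t$-subsets of $X$ belong to~$\cF$. The same holds for $\cF_0$, because $|\cF\setminus\cF_0|\leq2m$ and $t\geq2$. So a subset of $X$ that contains no member of $\cF_0$ has size $o(m)$.

For a stem $T$ and $a\in T$, the set $X\setminus(T\cup G_{T,a})$ is such a subset. Adding it to $G_{T,a}$ gives a set that avoids $T$ and meets all the blocks. Thus $\varepsilon_T=o(m)$.

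\step{Step 4: only $O(1)$ stems have positive excess.}
Call a $(t-1)$-subset $S$ of a stem \emph{clean} if some stem $S+y$ has no defect at $S$, that is, if $B_{S+y}=N(S)-y$. In that case $N(S)$ meets every stem. If $S$ is not clean and lies in a regular stem $T$, then the total number of defects at $S$ is at least
\begin{equation}\label{eq:clean}
\max\bigl\{|N(S)|,\ b_T+1-|N(S)|\bigr\}\geq m/10.
\end{equation}
Since $\Delta=O(m)$ and $I=O(1)$, only $O(1)$ of the $(t-1)$-subsets of stems are not clean. Also $|\cF\setminus\cF_0|=O(1)$, because a regular stem outside $\cF_0$ carries $q_T\geq m-b_T\geq m/(6k)$ blocks of~$\cJ$.

Call $S$ \emph{bad} if it is not clean or lies in a stem outside~$\cF_0$. There are $O(1)$ bad sets. Suppose that $T$ is a stem and that $S=T-a$ is not bad. All the stems containing $S$ belong to $\cF_0$, so $N(S)-a\subseteq G_{T,a}$. Every stem that does not contain $a$ meets $N(S)-a$, and every block that contains $a$ meets $G_{T,a}$. Hence $G_{T,a}$ meets all the blocks, and $\varepsilon_T=0$. As $t\geq2$, a stem with positive excess is therefore the union of two bad sets. There are $O(1)$ such stems.

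\step{Step 5: no stem has positive excess.}
By Steps 3 and 4, the estimate \eqref{eq:excess} improves to $\lambda=o(m)$. Theorem~\ref{thm:pairs} now gives $I=0$ and $\Delta=o(m)$. By \eqref{eq:clean}, every $(t-1)$-subset of a stem is clean.

We claim that, for a stem $T$, the set $N(T-a)-a$ does not depend on $a\in T$. Otherwise there are $a,a'\in T$ and $x\notin T$ with $T-a'+x\in\cF$ and $T-a+x\notin\cF$. Put $S=T-a$ and $R=S-a'+x$. The set $R$ lies in the stem $T-a'+x$, so both $S$ and $R$ are clean. Choose $y\in N(S)$ with $B_{S+y}=N(S)-y$, and note that $y\neq x$. The set $N(R)$ meets the stem $S+y$. It is disjoint from $R$, and it does not contain $a'$ because $R+a'=T-a+x$. So $y\in N(R)$. But then $R+y$ is a stem different from $S+y$ and disjoint from $N(S)-y=B_{S+y}$, which is impossible.

Let $B$ denote this common set. Every stem other than $T$ omits some $a\in T$ and meets $N(T-a)$, so it meets~$B$. Take distinct $a,a'\in T$. The set $G_{T,a'}$ meets all the blocks that contain $T-a$, so it contains $B$ and the leaves of the blocks with stem~$T$. Hence it meets all the blocks, and $\varepsilon_T=0$. This contradiction to \eqref{eq:excess} proves that $M(k,m)\leq F$.

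\step{The construction.}
For the lower bound we realize Tuza's example by vectors, taking the Gale diagrams of Mani's polytopes as a model. Let $m\geq k^2$, so that $q>t$ and $p\geq k+1$. In the hyperplane $x_1+\dots+x_t=1$ of $\RR^q$, choose a simplex with vertices $y_1,\dots,y_q$ that has the first $t$ unit vectors in its relative interior. These vertices form a basis of $\RR^q$, and the functionals $y_1^*,\dots,y_q^*$ of the dual basis are positive on the first $t$ unit vectors.

Let $e_1,\dots,e_m$ be the standard basis of $\RR^m$, and write $[p]=\{1,\dots,p\}$. For each $t$-set $T\subset[p]$, identify $\RR^q$ with the coordinate subspace $E_T$ indexed by $T\cup\{p+1,\dots,m\}$, keeping the order of the coordinates. Let $y_{T,u}\in E_T$ be the copy of~$y_u$. For a large number $L>1$, put
\[h_T=\sum_{c\in[p]\setminus T}e_c\qquad\text{and}\qquad v_{T,u}=y_{T,u}-Lh_T\quad(1\leq u\leq q).\]
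Let $V$ consist of $e_1,\dots,e_p$ and all the $v_{T,u}$. Its size is $p+q\binom pt=F$.

To see that $V$ is positively $k$-spanning, let $z\neq0$ and $Q=\{a\in[p]:z(e_a)>0\}$. Call $T$ \emph{active} if $z(v_{T,u})>0$ for some~$u$. We need at least $k-|Q|$ active sets, so we may assume that $|Q|\leq t$. For every $a\in T$, the vector $e_a-Lh_T$ is a convex combination of $v_{T,1},\dots,v_{T,q}$ with strictly positive coefficients. There are three cases.
\begin{itemize}
\item If $Q\neq\emptyset$, then $z(e_a-Lh_T)>0$ whenever $a\in Q\subseteq T$. This gives $\binom{p-|Q|}{t-|Q|}\geq k-|Q|$ active sets.
\item If $Q=\emptyset$ and $z$ does not vanish on all of $e_1,\dots,e_p$, choose $c\in[p]$ minimizing $z(e_c)$. For $c\notin T$ and $a\in T$ we have $z(e_a-Lh_T)\geq(1-L)z(e_c)>0$. This gives $\binom{p-1}{t}\geq k$ active sets.
\item If $z$ vanishes on $e_1,\dots,e_p$, then it is nonzero on every~$E_T$. The numbers $z(v_{T,u})=z(y_{T,u})$ are then not all zero, and a strictly positive combination of them vanishes. So all $\binom pt\geq k$ sets are active.
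\end{itemize}

Finally, let $z_{T,u}$ be the functional that agrees with $y_u^*$ on $E_T$ and vanishes on $e_c$ for $c\in[p]\setminus T$. For $T'\neq T$ we have $z_{T,u}(h_{T'})>0$, so $z_{T,u}$ is negative on all the $v_{T',u'}$ when $L$ is large. Hence
\[\pos(z_{T,u})=\{e_a:a\in T\}\cup\{v_{T,u}\}.\]
These $k$-sets cover $V$, so $V$ is minimal.
\end{proof}

For smaller $m$ we do not obtain the exact value, but Step~1 and Theorem~\ref{thm:bollobas} still give
\[M(k,m)\leq 2km+f_1+\dots+f_k,\qquad\text{where } f_j=\max_{0\leq b\leq m}(m-b)\binom{b+j-1}{j-1}.\]
Indeed, the stems of $\cH_0$ have partners of size at most $m-q_T^0\leq m-1$, so $\cH_0$ has at most $f_k$ leaves. To count the elements of the stems, pass to a minimal subfamily of stems with the same union, choose leaves in it, and repeat. The budget is still $m$, since a partner together with the corresponding leaf meets every set of the subfamily. As $f_{j-1}\leq\frac{2k}{m}f_j$ for $2\leq j\leq k$, it follows that $F\leq M(k,m)\leq(1+Ck/m)F$ for all $k\geq3$ and $m\geq k^2$, with an absolute constant~$C$.

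Some restriction on $m$ is necessary in Theorem~\ref{thm:main}: we have $F(3,5)=25$, while three copies of $\pm e_1,\dots,\pm e_5$ show that $M(3,5)\geq30$. The threshold provided by our proof is large, and we have not tried to optimize it. Does $M(k,m)=F(k,m)$ already hold for all $m\geq k^2$?

\end{document}
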